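\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
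\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[String integrals and elliptic derivations]
{One-loop string integrals and the Lie algebra of elliptic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Mafra and Schlotterer that the matrix differential
operators governing $n$-point one-loop string integrals satisfy all the
relations between Tsunogai's derivations. We also prove that these operators,
taken for all $n$, satisfy no other relation. In length $d$ it is enough to
take $n=d+1$, and this value is optimal. The proofs rest on a realization of
the operators on zero weight spaces of Verma modules.
\end{abstract}

\maketitle

\section*{Introduction}

The derivations $\eps_0,\eps_2,\eps_4,\ldots$ of the free Lie algebra on two
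generators were introduced by Tsunogai (\cite{Ts}) in the study of the
fundamental group of a punctured elliptic curve. They are the coefficients of
the Eisenstein series in the universal elliptic KZB connection (\cite{CEE}),
and in the differential equations of elliptic associators and elliptic
multiple zeta values (\cite{En1,En2}). The Lie algebra that they generate is
not free. Pollack found relations attached to cusp forms (\cite{Po}), and Hain
and Matsumoto gave a motivic construction of infinite families of such
relations (\cite{HM}). The relations decide which combinations of iterated
Eisenstein integrals occur in elliptic multiple zeta values (\cite{BMS}).

Mafra and Schlotterer assembled the integrals of $n$-point open string
amplitudes in genus one into a generating series with $(n-1)!$ components
(\cite{MS1,MS2}). This series obeys a differential equation of the same shape
as that of the elliptic associator, in which each $\eps_k$ is replaced by an
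explicit matrix of differential operators in $n-1$ variables. They conjectured
that these matrices form a representation of the Lie algebra generated by the
$\eps_k$. Gerken, Kleinschmidt and Schlotterer found almost the same matrices
for the closed string (\cite{GKS1}), and the corresponding conjecture enters
their count of modular graph forms (\cite{GKS2}). To our knowledge, the
evidence so far consists of checks of particular relations for small $n$. One
obstacle to a proof is that no complete list of the relations is known.

This article proves the conjecture for all $n$, for open and closed strings,
together with a converse. We show that a non-commutative polynomial of length
$d$ vanishes on the $n$-point matrices for all $n$ if and only if it vanishes
on the $(d+1)$-point matrices, and if and only if it belongs to the ideal
generated by the Lie relations between the $\eps_k$.

Section \ref{s:prelim} contains the definitions. In Section \ref{s:zero} we
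attach operators to the zero weight space of a module over a contragredient
Lie algebra. On a tensor product of two modules, commutation with these
operators induces the derivations $\eps_k$. We deduce that on highest weight
modules the operators satisfy every relation between the $\eps_k$ (Theorem
\ref{t:verma}). The argument does not require knowing what the relations are.

In Section \ref{s:string} we identify the string matrices with the operators
attached to a Verma module, the Mandelstam variables becoming scalar products
of simple roots. This proves the conjecture (Theorem \ref{t:MS}).

Section \ref{s:converse} establishes the converse (Theorem \ref{t:main}) and
shows that $d+1$ cannot be lowered (Proposition \ref{p:sharp}). In Section
\ref{s:eis} we deduce which iterated Eisenstein integrals occur in the
fundamental solution of the $n$-point equation.

Several of the objects that we use come from earlier work. The link between
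Koba--Nielsen type integrals and Verma modules over Lie algebras without Serre
relations is due to Schechtman and Varchenko in genus zero (\cite{SV}), and
integral solutions of the KZB equations were given in \cite{FV}. For a
finite-dimensional Lie algebra, the operators of Sections \ref{ss:rho} and
\ref{ss:two} are versions of the realizations constructed in \cite{CEE}. These
represent a Lie algebra defined by generators and relations, in which the
cuspidal relations are not imposed. The Lie-theoretic meaning of the $S$-map
is studied in \cite{FMM}, and string integrals with a second fixed puncture,
which correspond to our tensor products, are studied in \cite{BKS}.

\section{Preliminaries: derivations, string matrices, contragredient Lie
algebras}\label{s:prelim}

In this section we define the two families of operators to be compared, and we
recall the facts from Lie theory that will be needed. The ground field is
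$\CC$.

\subsection{The elliptic derivations}

Let $\ff$ be the free Lie algebra on $x,y$, and put $X_j:=(\ad x)^j(y)$. For
even $k\geq0$, the derivation $\eps_k$ of $\ff$ is defined by
\begin{equation}\label{e:eps}
\eps_k(x)=X_k,\qquad
\eps_k(y)=\sum_{0\leq j<k/2}(-1)^j[X_j,X_{k-1-j}].
\end{equation}
A telescoping sum gives $[x,\eps_k(y)]=[y,X_k]$, so that $\eps_k([x,y])=0$.
The derivation $\eps_2=-\ad[x,y]$ commutes with all the others. It does not
occur in the string equations and we leave it out.

Let $\fL$ be the free Lie algebra on symbols $E_0,E_4,E_6,E_8,\ldots$, and let
$\fA=U(\fL)$ be the free associative algebra on them. We write $\fL_d$,
$\fA_d$ for the parts of \emph{length} $d$, each $E_k$ having length $1$. Let
$\eps:\fL\to\Der(\ff)$ be the morphism $E_k\mapsto\eps_k$. Denote its image by
$\fu$ and its kernel by $\fr$, and let $\fJ$ be the two-sided ideal of $\fA$
generated by $\fr$. Then $\fA/\fJ=U(\fu)$. Examples of elements of $\fr$ are
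\[
(\ad E_0)^{k-1}(E_k)\quad(k\geq4),\qquad [E_4,E_{10}]-3[E_6,E_8].
\]
Each $\eps_k$ raises the degree in $y$ by one, so $\fr$, $\fu$ and $\fJ$ are
graded by length. The $\eps_k$ are linearly independent, so $\fr\cap\fL_1=0$.

\subsection{The string matrices}\label{ss:matrices}

Let $J$ be a non-empty finite set of integers $\geq2$. Let $\Lie_J$ be the
space of Lie polynomials of degree one in each letter of $\{1\}\cup J$. We
write $\langle\xi,w\rangle$ for the coefficient of a word $w$ in $\xi$, and
extend this pairing bilinearly. The coefficients of the $|J|!$ words beginning
with $1$ form a system of coordinates on $\Lie_J$; the other coefficients are
obtained from these by the shuffle relations (\cite{Re}).

Let $s_{ij}=s_{ji}$, for $i\neq j$ in $\{1\}\cup J$, be indeterminates. The
\emph{$S$-map} of two non-empty words $A,B$ is
\begin{equation}\label{e:S}
S[A,B]:=\sum_{A=A'aA''}\ \sum_{B=B'bB''}(-1)^{|A''|+|B'|}\,s_{ab}\,
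(A'\sh\overline{A''})\,a\,b\,(\overline{B'}\sh B'').
\end{equation}
Here $a,b$ are letters, $\sh$ is the shuffle product, and the bar denotes
reversal. For $\emptyset\neq T\subset J$, define an endomorphism $N_T$ of
$\Lie_J$, depending linearly on the $s_{ij}$, as follows. If $w$ begins with
$1$, then
\begin{equation}\label{e:N}
\langle N_T\xi,w\rangle:=
\begin{cases}
\langle\xi,S[A,B]\rangle&\text{if $w=AB$ and the set of letters of $B$ is $T$,}\\
0&\text{if $w$ has no such factorization.}
\end{cases}
\end{equation}
Let $\eta_j$ ($j\in J$) be variables. Put $\eta_T:=\sum_{j\in T}\eta_j$,
$\partial_j:=\partial/\partial\eta_j$ for $j\in J$, and $\partial_1:=0$.

\begin{definition}\label{d:r}
We denote by $r_J$ the algebra morphism from $\fA$ to differential operators
on $\Lie_J$-valued functions of the $\eta_j$ given by
\begin{align*}
r_J(E_k)&:=\sum_{T}\eta_T^{\,k-2}N_T\qquad(k\geq4),\\
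r_J(E_0)&:=\sum_{T}\eta_T^{-2}N_T
-\frac12\sum_{i<j}s_{ij}(\partial_i-\partial_j)^2+\theta_J .
\end{align*}
Here $i,j$ run over $\{1\}\cup J$, and $\theta_J$ is one of
\[
2\zeta(2)\sum_{i<j}s_{ij}\quad\text{(open string)},\qquad
-2\pi\mathrm i\sum_{j\in J}\bar\eta_j\partial_j\quad\text{(closed string)},
\qquad 0,
\]
the $\bar\eta_j$ being further indeterminates. We write $r^0_J$ for the
morphism with $\theta_J=0$, and we put $r_n:=r_{\{2,\ldots,n\}}$.
\end{definition}

One of the three choices of $\theta$ is fixed from now on. We call the
$s_{ij}$ and $\bar\eta_j$ the \emph{parameters}. If $u\in\fA_d$, then $r_J(u)$
is a homogeneous polynomial of degree $d$ in the parameters, and $r_J(u)=0$
means that this polynomial is zero.

\begin{example}\label{ex:small}
For $n=2$ one has $N_{\{2\}}=s_{12}$, so
\[
r_2(E_k)=s_{12}\eta_2^{k-2}\quad(k\geq4),\qquad
r_2(E_0)=s_{12}\big(\eta_2^{-2}-\tfrac12\partial_2^2\big)+\theta_{\{2\}}.
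\]
These operators are linearly independent. For $n=3$, in the coordinates given
by the words $123$ and $132$, the matrices $N_{\{2,3\}}$, $N_{\{3\}}$,
$N_{\{2\}}$ are
\[
\begin{pmatrix}s_{12}&-s_{13}\\-s_{12}&s_{13}\end{pmatrix},\qquad
\begin{pmatrix}s_{13}+s_{23}&s_{13}\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\s_{12}&s_{12}+s_{23}\end{pmatrix}.
\]
\end{example}

The generating series $Z$ of \cite{MS1,MS2} is a vector of integrals of a
Koba--Nielsen factor, with exponents $s_{ij}$, against products of Kronecker
series whose second arguments are sums $\eta_T$. Its differential equation is
\begin{equation}\label{e:Z}
2\pi\mathrm i\,\partial_\tau Z
=\sum_{k=0,4,6,\ldots}(1-k)G_k(\tau)\,r_n(E_k)\,Z,
\end{equation}
where $G_0=-1$ and $G_k(\tau)=\sum_{(a,b)\neq(0,0)}(a\tau+b)^{-k}$ for
$k\geq4$. The conjecture of Mafra and Schlotterer states that $r_n(\fr)=0$ for
all $n\geq2$. Our proofs use only Definition \ref{d:r}, and not the integrals.

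\subsection{Contragredient Lie algebras}\label{ss:KM}

Let $\fh$ be a vector space with a finite basis $(\alpha_i)_{i\in I}$ and a
non-degenerate symmetric bilinear form. No integrality condition is imposed on
the numbers $(\alpha_i,\alpha_j)$. We identify $\lambda\in\fh$ with the linear
function $(\lambda,\cdot)$ on $\fh$. Put $Q_+:=\sum_i\ZZ_{\geq0}\alpha_i$ and
$\alpha_T:=\sum_{i\in T}\alpha_i$ for $T\subset I$. Let $\ell$ be the linear
form on $\fh$ such that $\ell(\alpha_i)=(\alpha_i,\alpha_i)$.

Consider the Lie algebra generated by $\fh$ and $e_i,f_i$ ($i\in I$), with
relations
\[
[h,h']=0,\quad[h,e_i]=(\alpha_i,h)e_i,\quad[h,f_i]=-(\alpha_i,h)f_i,\quad
[e_i,f_j]=\delta_{ij}\alpha_i .
\]
Let $\fg$ be its quotient by the largest ideal meeting $\fh$ trivially. We use
the following facts from \cite{Ka}, Chapters 1, 2 and 9.

\smallskip
(K1) One has $\fg=\fn_-\oplus\fh\oplus\fn_+$, where $\fn_+$ and $\fn_-$ are
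generated by the $e_i$ and the $f_i$ respectively. Moreover
$\fn_\pm=\bigoplus_{\alpha\in R_+}\fg_{\pm\alpha}$, with
$R_+\subset Q_+\setminus\{0\}$ and finite-dimensional root spaces. The form on
$\fh$ extends to a non-degenerate invariant form on $\fg$. Dual bases
$(e^a_\alpha)$, $(f^a_\alpha)$ of $\fg_\alpha$, $\fg_{-\alpha}$ satisfy
$[e^a_\alpha,f^b_\alpha]=\delta_{ab}\alpha$. Put $R:=R_+\cup(-R_+)$ and
\[
\Omega_\alpha:=\sum_ae^a_\alpha\otimes f^a_\alpha,\qquad
\Omega_{-\alpha}:=\sum_af^a_\alpha\otimes e^a_\alpha,\qquad
K_\alpha:=\sum_af^a_\alpha e^a_\alpha\in U(\fg),
\]
and let $\Omega_0\in\fh\otimes\fh$ be the inverse of the form. The formal sum
$\sum_{\gamma\in R\cup\{0\}}\Omega_\gamma$ is $\fg$-invariant. We set
$K_\alpha:=0$ if $\alpha\notin R_+$.

\smallskip
(K2) Let $\mathcal O$ be the category of modules $V=\bigoplus_\mu V[\mu]$ with
finite-dimensional weight spaces, whose weights lie in finitely many sets
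$\lambda-Q_+$. It is stable under tensor products, and it contains the Verma
modules $M(\lambda)=U(\fn_-)v_\lambda$. The Casimir operator $C$ is a
functorial $\fg$-linear endomorphism of the objects of $\mathcal O$. It acts
on $M(\lambda)$ by the scalar $c(\lambda):=(\lambda,\lambda)+\ell(\lambda)$.

\smallskip
(K3) (\cite{Ka}, Proposition 9.11.) The ideal of relations between the
generators $f_i$ of $\fn_-$ is generated by elements of weights $-\beta$, where
$\beta\in Q_+$ has height $\geq2$ and satisfies $(\beta,\beta)=\ell(\beta)$.

\section{Action of the elliptic derivations on zero weight spaces}
\label{s:zero}

In this section $\fg$ is as in Section \ref{ss:KM}. We define an action of
$\fL$ on functions with values in a zero weight space (Section \ref{ss:rho}),
compute it on tensor products (Section \ref{ss:two}), and deduce that it
factors through $\fu$ for highest weight modules (Section \ref{ss:desc}).

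\subsection{The operators $\rho_V$}\label{ss:rho}

Let $\mathcal D$ be the algebra of differential operators on $\fh$ with
rational coefficients. For $\mu\in\fh$, let $\partial_\mu\in\mathcal D$ be the
derivative along $\mu$, so that $[\partial_\mu,\lambda]=(\mu,\lambda)$. Let
$L\in\mathcal D$ be the Laplacian of the bilinear form, so that
$[L,\lambda]=2\partial_\lambda$. For $V\in\mathcal O$, define a morphism of
Lie algebras $\rho_V:\fL\to\mathcal D\otimes\End(V[0])$ by
\begin{equation}\label{e:rho}
\rho_V(E_k):=\tfrac12\delta_{k0}L-\sum_{\alpha\in R_+}\alpha^{k-2}K_\alpha .
\end{equation}
Here $\alpha^{k-2}$ is a rational function on $\fh$, and only finitely many
$K_\alpha$ act non-trivially on $V[0]$. The construction is functorial: for a
morphism $\varphi:V\to V'$ and $\psi\in\fL$,
\begin{equation}\label{e:nat}
\varphi\circ\rho_V(\psi)=\rho_{V'}(\psi)\circ\varphi .
\end{equation}
All the $K_\alpha$ vanish on $M(0)[0]=\CC v_0$. Hence
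\begin{equation}\label{e:vac}
\rho_{M(0)}(\fL_d)=0\qquad\text{for }d\geq2 .
\end{equation}

\subsection{Tensor products}\label{ss:two}

Let $W=V\otimes V'$ with $V,V'\in\mathcal O$. The space $W[0]$ is the finite
direct sum of the \emph{blocks} $W_\mu:=V[\mu]\otimes V'[-\mu]$. An element of
$\mathcal D\otimes\End(W[0])$ is thus a matrix indexed by pairs of weights. We
call it \emph{diagonal} if it preserves each block, and we speak of its
\emph{diagonal part} in the same sense.

Let $t_\gamma$ be the action of $\Omega_\gamma$ on $W[0]$. It sends $W_\mu$ to
$W_{\mu+\gamma}$, and $t_0=-(\mu,\mu)$ on $W_\mu$. By (K1), the operator
$t:=\sum_{\gamma\in R\cup\{0\}}t_\gamma$ is the restriction of a $\fg$-linear
endomorphism of $W$. By \eqref{e:nat}, it commutes with $\rho_W(\fL)$.

Let $\bx$ and $\bp$ be the diagonal operators acting on $W_\mu$ as
multiplication by the function $\mu$ and as $\partial_\mu$ respectively. Put
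\[
\by:=\bp+\sum_{\gamma\in R}\gamma^{-1}t_\gamma,\qquad
\bX_j:=(\ad\bx)^j(\by).
\]
One has $[\bx,t_\gamma]=\gamma t_\gamma$ and $[\bx,\bp]=t_0$. Therefore
\begin{equation}\label{e:Xj}
\bX_j=\delta_{j0}\,\bp+\delta_{j1}\,t_0+\sum_{\gamma\in R}\gamma^{j-1}t_\gamma,
\qquad\text{and in particular}\quad[\bx,\by]=t .
\end{equation}

\begin{lemma}\label{l:diag}
An element $F$ of $\mathcal D\otimes\End(W[0])$ which commutes with $\bx$ is
diagonal.
\end{lemma}

\begin{proof}
The entry $F_{\mu\nu}$ from $W_\nu$ to $W_\mu$ satisfies
$\mu\circ F_{\mu\nu}=F_{\mu\nu}\circ\nu$. If it is non-zero, its principal
symbol is annihilated by the function $\mu-\nu$, so $\mu=\nu$.
\end{proof}

\begin{proposition}\label{p:comm}
For all $\psi\in\fL$ and $P\in\ff$,
\[
[\rho_W(\psi),P(\bx,\by)]=\big(\eps(\psi)(P)\big)(\bx,\by).
\]
\end{proposition}

\begin{proof}
It is enough to treat $\psi=E_k$ and $P=x,y$. Put $\rho_k:=\rho_W(E_k)$. On
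$W$ the element $K_\alpha$ acts as $K'_\alpha+t_\alpha+t_{-\alpha}$, where
$K'_\alpha:=K_\alpha\otimes1+1\otimes K_\alpha$ is diagonal. As $k$ is even,
\begin{equation}\label{e:rhoW}
\rho_k=\tfrac12\delta_{k0}L-\sum_{\alpha\in R_+}\alpha^{k-2}K'_\alpha
-\sum_{\gamma\in R}\gamma^{k-2}t_\gamma .
\end{equation}
Hence $[\rho_k,\bx]=\delta_{k0}\bp+\sum_{\gamma\in R}\gamma^{k-1}t_\gamma
=\bX_k$. This is the assertion for $P=x$.

Put $F:=[\rho_k,\by]-\eps_k(y)(\bx,\by)$. Since $\rho_k$ commutes with
$[\bx,\by]=t$, we have $[\bx,[\rho_k,\by]]=[\by,\bX_k]$. We also have
$[x,\eps_k(y)]=[y,X_k]$. So $F$ commutes with $\bx$, and it is diagonal by
Lemma \ref{l:diag}. It remains to compare the diagonal parts of the two terms
of $F$.

For $\alpha\in R_+$, put $H_\alpha:=[t_\alpha,t_{-\alpha}]$. By (K1),
\[
H_\alpha=\sum_{a,b}\big(e^a_\alpha f^b_\alpha\otimes f^a_\alpha e^b_\alpha
-f^b_\alpha e^a_\alpha\otimes e^b_\alpha f^a_\alpha\big)
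=\alpha\otimes K_\alpha-K_\alpha\otimes\alpha,
\]
where on the right $\alpha$ is viewed as an element of $\fh\subset\fg$. Thus
$H_\alpha=(\mu,\alpha)K'_\alpha$ on $W_\mu$. Put
$H:=\sum_{\alpha\in R_+}\alpha^{k-3}H_\alpha$. As $k-3$ is odd,
$\sum_{\gamma\in R}\gamma^{k-3}[t_\gamma,t_{-\gamma}]=2H$.

The operator $L$ commutes with $\bp$. By \eqref{e:rhoW}, the diagonal part of
$[\rho_k,\by]$ is therefore
\[
\sum_{\alpha\in R_+}[\bp,\alpha^{k-2}K'_\alpha]
+\sum_{\gamma\in R}\gamma^{k-3}[t_\gamma,t_{-\gamma}]=(k-2)H+2H=kH .
\]
For $k=0$ this is zero, as is $\eps_0(y)$. Let $k\geq4$ and $0\leq j<k/2$. Then
$k-1-j\geq2$, so $\bX_{k-1-j}$ has no diagonal part. By \eqref{e:Xj}, the
diagonal part of $(-1)^j[\bX_j,\bX_{k-1-j}]$ is
\[
(-1)^j\sum_{\gamma\in R}\gamma^{j-1}(-\gamma)^{k-2-j}[t_\gamma,t_{-\gamma}]=2H .
\]
There are $k/2$ such terms in \eqref{e:eps}, and their sum is $kH$. Hence
$F=0$.
\end{proof}

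\subsection{Highest weight modules}\label{ss:desc}

\begin{theorem}\label{t:verma}
If $V$ is a direct sum of finitely many highest weight modules, then
$\rho_V(\fr)=0$.
\end{theorem}

\begin{proof}
Let $\psi\in\fr$. By \eqref{e:nat} we may assume that $V=M(\beta)$. We may
also assume that $\beta\in Q_+$, since otherwise $V[0]=0$. Let $U_\beta$ be the
part of $U(\fn_-)$ of weight $-\beta$. We identify it with $M(\beta)[0]$, and
write $F_\beta\in\mathcal D\otimes\End(U_\beta)$ for $\rho_{M(\beta)}(\psi)$.

For every tensor product $W$ of two objects of $\mathcal O$, Proposition
\ref{p:comm} gives $[\rho_W(\psi),\bx]=0$. By Lemma \ref{l:diag}, the operator
$\rho_W(\psi)$ is diagonal.

Take $W=M(\lambda)\otimes M(\beta-\lambda)$, with $\lambda\in\fh$ arbitrary,
and consider its block
\[
B(\lambda,\beta):=U_\beta v_\lambda\otimes v_{\beta-\lambda}\simeq U_\beta .
\]
There is a morphism $M(\beta)\to W$ sending $v_\beta$ to
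$v_\lambda\otimes v_{\beta-\lambda}$. On the zero weight space, its composition
with the projection onto this block is
$uv_\beta\mapsto uv_\lambda\otimes v_{\beta-\lambda}$. The morphism intertwines
the actions of $\psi$ by \eqref{e:nat}, and so does the projection, because
$\rho_W(\psi)$ is diagonal. Thus \emph{$\psi$ acts on $B(\lambda,\beta)$ as
$F_\beta$, whatever the value of $\lambda$.}

Let $i\in I$ be such that $\beta-\alpha_i\in Q_+$. The vector
$f_iv_0\in M(0)$ is annihilated by $\fn_+$. It defines a morphism
$M(-\alpha_i)\to M(0)$, and hence a morphism
\[
M(-\alpha_i)\otimes M(\beta)\to M(0)\otimes M(\beta).
\]
The latter sends $B(-\alpha_i,\beta-\alpha_i)$ to $B(0,\beta)$ by the map
$m_i:U_{\beta-\alpha_i}\to U_\beta$, $u\mapsto uf_i$. By \eqref{e:nat},
\[
F_\beta\circ m_i=m_i\circ F_{\beta-\alpha_i}.
\]
For $\beta\neq0$, the images of the $m_i$ span $U_\beta$. Finally, $F_0=0$ by
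\eqref{e:vac}, since $\psi$ has no component of length $1$. Induction on the
height of $\beta$ gives $F_\beta=0$.
\end{proof}

\begin{remark}
One has $\sum_k(1-k)G_k(\tau)\rho_V(E_k)
=-\frac12L+\sum_{\alpha\in R_+}\wp(\alpha,\tau)K_\alpha$, where $\wp$ is the
Weierstrass function. For simple finite-dimensional $\fg$, this is the spin
Calogero--Moser operator which appears in the one-point KZB equation.
\end{remark}

\section{Realization of the string matrices on Verma modules}\label{s:string}

In this section we rewrite the $S$-map as a cobracket (Section \ref{ss:cob})
and compare it with the action of $\fn_+$ on a Verma module (Section
\ref{ss:ident}). Theorem \ref{t:verma} then applies to the string matrices
(Section \ref{ss:proof}).

\subsection{The transpose of the $S$-map}\label{ss:cob}

All words and Lie polynomials considered here are multilinear. For letters
$a,b$ and words $U=u_1\cdots u_p$, $U'=u'_1\cdots u'_q$, put
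\[
\mathsf r(Ua):=[u_1,[\cdots[u_p,a]\cdots]],\qquad
\mathsf l(bU'):=[[\cdots[b,u'_1]\cdots],u'_q].
\]
Expanding the brackets gives
\begin{equation}\label{e:KK}
\begin{aligned}
\langle\mathsf r(Ua),A'aA''\rangle
&=(-1)^{|A''|}\langle U,A'\sh\overline{A''}\rangle,\\
\langle\mathsf l(bU'),B'bB''\rangle
&=(-1)^{|B'|}\langle U',\overline{B'}\sh B''\rangle .
\end{aligned}
\end{equation}
The multilinear Lie polynomials containing $a$ are spanned by the
$\mathsf r(Ua)$, and $Ua$ is the only word of $\mathsf r(Ua)$ that ends with
$a$. The same holds for $\mathsf l$ and the first letter. So if $p$ and $q$
are Lie polynomials containing $a$ and $b$ respectively, then
\begin{equation}\label{e:dynkin}
p=\sum_U\langle p,Ua\rangle\,\mathsf r(Ua),\qquad
q=\sum_{U'}\langle q,bU'\rangle\,\mathsf l(bU').
\end{equation}
Define a linear map $\nabla$ by the following formula on words:
\[
\nabla w:=\sum_{w=UabU'}s_{ab}\;\mathsf r(Ua)\otimes\mathsf l(bU').
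\]

\begin{lemma}\label{l:nabla}
{\rm(a)} Let $\xi\in\Lie_J$, and let $\sum p\otimes q$ be the component of
$\nabla\xi$ in which the second factor has set of letters $T\subset J$. Then
$N_T\xi=\sum[p,q]$.

{\rm(b)} Let $p,q$ be Lie polynomials on disjoint sets of letters, and let
$s(p,q)$ be the sum of the $s_{ab}$ over the letters $a$ of $p$ and $b$ of $q$.
Then
\[
\nabla[p,q]=p\cdot\nabla q-q\cdot\nabla p+s(p,q)(p\otimes q-q\otimes p),
\]
where the dot is the adjoint action on the tensor square.
\end{lemma}

\begin{proof}
(a) By \eqref{e:S} and \eqref{e:KK},
$\langle\nabla\xi,A\otimes B\rangle=\langle\xi,S[A,B]\rangle$. A word beginning
with $1$ does not occur in $qp$. It can occur in $pq$ only if it has the form
$AB$, where $B$ has set of letters $T$, and its coefficient is then
$\langle p,A\rangle\langle q,B\rangle$. Now compare with \eqref{e:N}.

(b) In $\nabla(pq)$, the two letters $a,b$ lie both in $q$, or both in $p$, or
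one in each. Using \eqref{e:dynkin} in the last case, we obtain
\[
\nabla(pq)=(\ad p\otimes1)\nabla q-(1\otimes\ad q)\nabla p+s(p,q)\,p\otimes q .
\]
Subtract the same identity with $p$ and $q$ exchanged.
\end{proof}

\subsection{Comparison of $N_T$ and $K_\alpha$}\label{ss:ident}

Let $\fh$, $\fg$ be as in Section \ref{ss:KM}, with $I$ a set of integers
$\geq2$. Let $J\subset I$ be non-empty, and assume that the form is
non-degenerate on the span $\fh_J$ of the $\alpha_j$, $j\in J$. Put
\begin{equation}\label{e:dict}
\alpha_1:=-\alpha_J,\qquad
s_{ij}:=(\alpha_i,\alpha_j)\quad(i\neq j\text{ in }\{1\}\cup J),\qquad
\eta_j:=(\alpha_j,\cdot)\quad(j\in J).
\end{equation}
The $\eta_j$ are coordinates on $\fh_J$. We regard differential operators on
$\fh_J$ as operators on $\fh=\fh_J\oplus\fh_J^\perp$. Since
$\alpha_1+\alpha_J=0$, we have
\begin{equation}\label{e:diagGram}
(\alpha_j,\alpha_j)=-\sum_{i\in\{1\}\cup J,\ i\neq j}s_{ij}\qquad(j\in J).
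\end{equation}

Define a linear map $\phi$ on multilinear Lie polynomials with letters in
$\{1\}\cup J$ as follows. If $q$ does not contain $1$, then $\phi(q)\in\fn_-$
is obtained by the substitution $j\mapsto f_j$. On polynomials containing $1$,
put
\[
\phi\big(\mathsf r(u_1\cdots u_m1)\big):=f_{u_1}\cdots f_{u_m}v_{\alpha_J}
\in M(\alpha_J).
\]
Then $\phi([q,p])=\phi(q)\phi(p)$ whenever $p$ contains $1$, and $\phi$
restricts to a surjection $\Lie_J\to M(\alpha_J)[0]$.

\begin{proposition}\label{p:ident}
Make the substitutions \eqref{e:dict}, and let $L^\perp$ be the Laplacian of
$\fh_J^\perp$. Then
\begin{equation}\label{e:inter}
\phi\circ r^0_J(E_k)
=\big(\rho_{M(\alpha_J)}(E_k)-\tfrac12\delta_{k0}L^\perp\big)\circ\phi .
\end{equation}
Consequently $\phi\circ r^0_J(\psi)=\rho_{M(\alpha_J)}(\psi)\circ\phi$ for
$\psi\in\fL_d$, $d\geq2$. The map $\phi:\Lie_J\to M(\alpha_J)[0]$ is bijective
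if
\begin{equation}\label{e:gen}
\sum_{i,j\in T,\ i<j}s_{ij}\neq0\qquad
\text{for all }T\subset J\text{ with }|T|\geq2 .
\end{equation}
\end{proposition}

\begin{proof}
For $m\in M(\alpha_J)$, put
\[
\kappa(m):=\sum_{\alpha\in R_+}\sum_ae^a_\alpha m\otimes f^a_\alpha
\in M(\alpha_J)\otimes\fn_- .
\]
Write that $\sum_\gamma\Omega_\gamma$ is invariant under $f_i$, and keep the
terms whose second factor lies in $\fn_-$. This gives
\[
\sum_{\alpha\in R_+}\sum_a\big([f_i,e^a_\alpha]\otimes f^a_\alpha
+e^a_\alpha\otimes[f_i,f^a_\alpha]\big)+\alpha_i\otimes f_i=0 .
\]
Hence, for $m$ of weight $\mu$,
\begin{equation}\label{e:rec1}
\kappa(f_im)=f_i\cdot\kappa(m)+(\alpha_i,\mu)\,m\otimes f_i .
\end{equation}
For a Lie polynomial $p$ containing $1$, let $\nabla'p$ be the part of
$\nabla p$ in which $1$ lies in the first factor. If the letter $i$ does not
occur in $p$, then Lemma \ref{l:nabla}(b) gives
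\begin{equation}\label{e:rec2}
\nabla'[i,p]=i\cdot\nabla'p-s(i,p)\,p\otimes i .
\end{equation}
The weight of $\phi(p)$ is $\mu=-\sum_a\alpha_a$, the sum being over the
letters of $p$, including $1$. So $(\alpha_i,\mu)=-s(i,p)$, and the recursions
\eqref{e:rec1} and \eqref{e:rec2} agree. Both $\nabla'p$ and $\kappa(\phi(p))$
vanish when $p$ is the letter $1$. By induction,
\[
(\phi\otimes\phi)(\nabla'p)=\kappa(\phi(p)).
\]
Apply this to $\xi\in\Lie_J$, and keep the terms whose second factor has weight
$-\alpha_T$. In the notation of Lemma \ref{l:nabla}(a), we get
\[
\phi(N_T\xi)=-\sum\phi(q)\phi(p)=-K_{\alpha_T}\phi(\xi).
\]
A positive root $\alpha$ which is not of the form $\alpha_T$, $T\subset J$, is
not a weight of $M(\alpha_J)$, so $K_\alpha$ vanishes on $M(\alpha_J)[0]$. The
function $\alpha_T$ is $\eta_T$. Finally, by \eqref{e:diagGram},
\[
L-L^\perp=\sum_{i,j\in J}(\alpha_i,\alpha_j)\partial_i\partial_j
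=-\sum_{i<j\text{ in }\{1\}\cup J}s_{ij}(\partial_i-\partial_j)^2 .
\]
This proves \eqref{e:inter}. The operator $L^\perp$ commutes with all the
$\rho_{M(\alpha_J)}(E_k)$, so it drops out of brackets.

For the last assertion, note that
$(\alpha_T,\alpha_T)-\ell(\alpha_T)=2\sum_{i<j\text{ in }T}s_{ij}$. By (K3) and
\eqref{e:gen}, the ideal of relations of $U(\fn_-)$ has no component of weight
$-\alpha_J$. So $M(\alpha_J)[0]$ has dimension $|J|!=\dim\Lie_J$.
\end{proof}

\subsection{Proof of the conjecture}\label{ss:proof}

Take $I=J$. Formulas \eqref{e:dict} and \eqref{e:diagGram} define a linear
bijection between families of complex numbers $(s_{ij})$ and symmetric
matrices $((\alpha_i,\alpha_j))_{i,j\in J}$. We call $(s_{ij})$ \emph{regular}
if this matrix is invertible and \eqref{e:gen} holds. The regular families form
a dense Zariski open set.

\begin{lemma}\label{l:theta}
Let $\psi\in\fL_d$ with $d\geq2$. Then $r_J(\psi)=0$ if and only if
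$r^0_J(\psi)=0$.
\end{lemma}

\begin{proof}
Give the parameters complex values, with $(s_{ij})$ regular. Then $\theta_J$ is
the sum of a constant and of $\partial_\nu$ for some $\nu\in\fh$. Let $\sigma$
be the automorphism $F\mapsto e^{-\nu}\circ F\circ e^{\nu}$ of $\mathcal D$. It
fixes functions, and
$\sigma(\frac12L)=\frac12L+\partial_\nu+\frac12(\nu,\nu)$. So $r_J(E_k)$ and
$\sigma(r^0_J(E_k))$ differ by a scalar, and therefore
$r_J(\psi)=\sigma(r^0_J(\psi))$. Both $r_J(\psi)$ and $r_J^0(\psi)$ are
polynomial in the parameters, and the lemma follows by density.
\end{proof}

\begin{theorem}\label{t:MS}
For every $n\geq2$ one has $r_n(\fr)=0$. Thus $\eps_k\mapsto r_n(E_k)$ defines
a representation of $\fu$, for all values of the parameters, in the open
string case and in the closed string case.
\end{theorem}

\begin{proof}
Let $\psi\in\fr\cap\fL_d$; we may assume $d\geq2$. Let $J=\{2,\ldots,n\}$. For
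regular $(s_{ij})$, Proposition \ref{p:ident} shows that $r^0_J(\psi)$ is
conjugate to $\rho_{M(\alpha_J)}(\psi)$, which is zero by Theorem
\ref{t:verma}. By density $r^0_J(\psi)=0$, and Lemma \ref{l:theta} gives
$r_J(\psi)=0$.
\end{proof}

\section{The relations between the string matrices}\label{s:converse}

We now show that the $r_n$ have no common relations besides those of Theorem
\ref{t:MS}. After a factorization lemma (Section \ref{ss:fact}), we treat Lie
polynomials (Section \ref{ss:lie}) and then arbitrary polynomials (Section
\ref{ss:ass}). In Section \ref{ss:sharp} we show that the number of points used
is the smallest possible.

\subsection{Factorization}\label{ss:fact}

Let $\Delta^{(m)}:\fA\to\fA^{\otimes m}$ be the iterated coproduct for which
the $E_k$ are primitive.

\begin{lemma}\label{l:fact}
Let $J=J_1\sqcup\cdots\sqcup J_m$, with all $J_a$ non-empty, and let $u\in\fA$
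satisfy $r_J(u)=0$. Then $r_{J_1}\otimes\cdots\otimes r_{J_m}$ annihilates the
component of $\Delta^{(m)}(u)$ in $\fA_{d_1}\otimes\cdots\otimes\fA_{d_m}$, for
all $d_1,\ldots,d_m\geq0$. In particular, $r_T(u)=0$ for every non-empty
$T\subset J$.
\end{lemma}

\begin{proof}
The $r_{J_a}$ involve disjoint sets of parameters. Give these parameters
complex values, regular for each $a$. Put $s_{ij}=0$ whenever $i,j\in J$ lie in
different parts. By \eqref{e:diagGram}, the space $\fh$ attached to $J$ is the
orthogonal sum of the spaces attached to the $J_a$. So $\fg$ is the direct sum
of the corresponding Lie algebras, its set of roots is the union of their sets
of roots, and $M(\alpha_J)$ is the external tensor product of their Verma
modules $M(\alpha_{J_a})$. Moreover $L$ is the sum of their Laplacians, and
$\theta_J=\sum_a\theta_{J_a}$.

Apply \eqref{e:inter} to $J$ and to each $J_a$, each time with $L^\perp=0$. We
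find that the surjection
\[
\Lie_J\to M(\alpha_J)[0]=\bigotimes_aM(\alpha_{J_a})[0]
\simeq\bigotimes_a\Lie_{J_a}
\]
intertwines $r_J(E_k)$ with $(\bigotimes_ar_{J_a})(\Delta^{(m)}E_k)$. Hence
$(\bigotimes_ar_{J_a})(\Delta^{(m)}u)=0$ for the chosen values, and so
identically in the parameters. The first assertion follows by taking the part
which has degree $d_a$ in the parameters of $J_a$ for every $a$. For the second
one, take $J_1=T$, $J_2=J\setminus T$ and $d_2=0$.
\end{proof}

\subsection{Lie relations}\label{ss:lie}

\begin{proposition}\label{p:lie}
Let $d\geq1$ and $\psi\in\fL_d$. If $r_{d+1}(\psi)=0$, then $\psi\in\fr$.
\end{proposition}

\begin{proof}
The case $d=1$ follows from Example \ref{ex:small}. Let $d\geq2$,
$I=\{2,\ldots,d+1\}$ and $\beta=\alpha_I$. Choose the symmetric matrix
$((\alpha_i,\alpha_j))_{i,j\in I}$ so that its principal minors are non-zero,
\eqref{e:gen} holds for $J=I$, and the numbers $c(\alpha_T)$, $T\subset I$, are
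pairwise distinct. This is possible because the $c(\alpha_T)$ are distinct
linear functions of the matrix. Choose $\lambda\in\fh$ so that
$c(\lambda-\alpha_T)\neq c(\lambda)$ for all non-empty $T\subset I$; this
excludes finitely many affine hyperplanes. Put
\[
W:=M(\lambda)\otimes M(\beta-\lambda).
\]

\emph{Step 1: $\rho_W(\psi)=0$.} By Lemmas \ref{l:fact} and \ref{l:theta},
$r^0_T(\psi)=0$ for every non-empty $T\subset I$. By Proposition \ref{p:ident}
and \eqref{e:vac},
\begin{equation}\label{e:allT}
\rho_{M(\alpha_T)}(\psi)=0\qquad\text{for all }T\subset I .
\end{equation}
The module $W$ is induced from the $(\fh\oplus\fn_+)$-module
$M(\lambda)\otimes\CC v_{\beta-\lambda}$. Filtering the latter by height gives
an exhaustive filtration $0=W^{(-1)}\subset W^{(0)}\subset\cdots$ of $W$ by
submodules. The quotient $W^{(h)}/W^{(h-1)}$ is a direct sum of Verma modules
$M(\beta-\gamma)$, with $\gamma\in Q_+$ of height $h$. The summands with a
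non-zero weight space of weight $0$ are of the form $M(\alpha_T)$, with
$|T|=d-h$. By \eqref{e:allT}, $\rho_W(\psi)$ maps $W^{(h)}[0]$ into
$W^{(h-1)}[0]$.

The operator $C$ has disjoint sets of eigenvalues on the various quotients
$W^{(h)}[0]/W^{(h-1)}[0]$. Its generalized eigenspaces therefore split the
filtration of $W[0]$. As $\rho_W(\psi)$ commutes with $C$, it respects this
splitting. Since it also lowers the filtration, it is zero.

\emph{Step 2: a matrix coefficient.} Put $D:=\eps(\psi)$. The element $D(x)$
has degree $d$ in $y$, so it can be written uniquely as
\[
D(x)=\sum c_{j_1,\ldots,j_d}X_{j_1}\cdots X_{j_d}.
\]
As in \cite{En2}, Section 2.4, we encode it by the rational function
\[
P(z_1,\ldots,z_d):=\sum c_{j_1,\ldots,j_d}\,z_1^{j_1-1}\cdots z_d^{j_d-1}.
\]
By Step 1 and Proposition \ref{p:comm},
\begin{equation}\label{e:zero}
\sum c_{j_1,\ldots,j_d}\bX_{j_1}\cdots\bX_{j_d}=0 .
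\end{equation}

Write $v':=v_{\beta-\lambda}$. Filter $M(\beta-\lambda)$ by the subspaces
$U_{\leq p}(\fg)v'=U_{\leq p}(\fn_-)v'$, where $U_{\leq p}$ is the
Poincar\'e--Birkhoff--Witt filtration. Elements of $\fh\oplus\fn_+$ preserve
each of these subspaces, and elements of $\fn_-$ raise $p$ by at most one. Let
$\chi$ be the linear form on $M(\beta-\lambda)\simeq U(\fn_-)$ which takes the
coefficient of $\prod_{i\in I}f_i$ in the commutative quotient
$\CC[f_i:i\in I]$. It vanishes on $U_{\leq d-1}(\fn_-)v'$.

Apply \eqref{e:zero} to the constant function $m\otimes v'$, where
$m\in M(\lambda)[\lambda-\beta]$, and then apply $1\otimes\chi$. Expand each
$\bX_j$ by \eqref{e:Xj}. A term can contribute only if each of its $d$ factors
raises the filtration. So it involves only operators
$t_{\gamma_1},\ldots,t_{\gamma_d}$ with $\gamma_a\in R_+$, and moreover
$\gamma_1+\cdots+\gamma_d=\beta$. As $\beta$ has height $d$, the $\gamma_a$ are
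the simple roots in some order. Since $t_{\alpha_i}=e_i\otimes f_i$, we obtain
\begin{equation}\label{e:sum}
\sum_{(i_1,\ldots,i_d)}P(\alpha_{i_1},\ldots,\alpha_{i_d})\,
e_{i_1}\cdots e_{i_d}m=0,
\end{equation}
the sum being over the $d!$ orderings of $I$.

\emph{Step 3: conclusion.} Consider the linear map
\[
M(\lambda)[\lambda-\beta]\to(\CC v_\lambda)^{d!},\qquad
m\mapsto(e_{i_1}\cdots e_{i_d}m)_{(i_1,\ldots,i_d)} .
\]
By applying suitable $e_i$ to a non-zero element of its kernel, we would reach
a singular vector of weight $\lambda-\alpha_T$ with $T\neq\emptyset$. This
would force $c(\lambda-\alpha_T)=c(\lambda)$, which was excluded. So the map is
injective. Its source has dimension $d!$ by (K3) and \eqref{e:gen}, so it is
bijective. The $\alpha_i$ are independent coordinates on $\fh$, and therefore
\eqref{e:sum} gives $P=0$, that is, $D(x)=0$.

Now $D([x,y])=0$ gives $[x,D(y)]=0$, so $D(y)\in\CC x$. Since $D(y)$ has degree
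$d+1$ in $y$, it is zero. Hence $D=0$.
\end{proof}

\subsection{Associative relations}\label{ss:ass}

\begin{theorem}\label{t:main}
Let $d\geq1$ and $u\in\fA_d$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $u\in\fJ$;
\item[(b)] $r_n(u)=0$ for all $n\geq2$;
\item[(c)] $r_n(u)=0$ for some $n\geq d+1$.
\end{itemize}
In particular, $\bigoplus_{n\geq2}r_n$ is a faithful representation of
$U(\fu)$.
\end{theorem}

\begin{proof}
Theorem \ref{t:MS} shows that (a) implies (b), and (b) clearly implies (c).
Assume (c). By Lemma \ref{l:fact} we may take $n=d+1$.

Suppose that the class $\bar u\in U(\fu)$ is non-zero, and let $m\geq1$ be its
Poincar\'e--Birkhoff--Witt degree. Consider the part of $\Delta^{(m)}(\bar u)$
in which all $m$ factors have positive length. It is $m!$ times the
symmetrization of the symbol of $\bar u$, so it is a non-zero element of
$\fu^{\otimes m}$. Choose $d_1,\ldots,d_m\geq1$, with sum $d$, such that its
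component
\[
z\in\fu_{d_1}\otimes\cdots\otimes\fu_{d_m}
\]
is non-zero. Split $\{2,\ldots,d+1\}$ into sets $J_a$ of cardinalities $d_a$.
By Theorem \ref{t:MS} and Lemma \ref{l:fact},
$(r_{J_1}\otimes\cdots\otimes r_{J_m})(z)=0$. But $r_{J_a}$ is injective on
$\fu_{d_a}$ by Proposition \ref{p:lie}, and a tensor product of injective
linear maps is injective. This is a contradiction, so (a) holds.

The last assertion follows because the degree in the parameters separates the
components of different lengths.
\end{proof}

\subsection{Optimality of the number of points}\label{ss:sharp}

\begin{proposition}\label{p:sharp}
For every $d\geq2$ there exists $\psi\in\fL_d$ such that $\psi\notin\fr$ and
$r_n(\psi)=0$ for $2\leq n\leq d$. In particular, no single $r_n$ is faithful
on $\fu$.
\end{proposition}

\begin{proof}
To a polynomial $\Phi=\sum c_{k_1,\ldots,k_d}z_1^{k_1-2}\cdots z_d^{k_d-2}$,
with all $k_a$ even and $\geq4$, we attach
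\[
\psi_\Phi:=\sum c_{k_1,\ldots,k_d}
[E_{k_1},[E_{k_2},\ldots,[E_{k_{d-1}},E_{k_d}]\ldots]].
\]
By Definition \ref{d:r} and \eqref{e:rho},
\begin{align}
r_d(\psi_\Phi)&=\sum_{T_1,\ldots,T_d}\Phi(\eta_{T_1},\ldots,\eta_{T_d})\,
[N_{T_1},[\ldots,N_{T_d}]],\label{e:s1}\\
\rho_V(\psi_\Phi)&=(-1)^d\sum_{\gamma_1,\ldots,\gamma_d\in R_+}
\Phi(\gamma_1,\ldots,\gamma_d)\,[K_{\gamma_1},[\ldots,K_{\gamma_d}]].
\label{e:s2}
\end{align}
In \eqref{e:s1}, the $d$ linear forms $\eta_{T_a}$ involve only $d-1$
variables. For each tuple $(T_1,\ldots,T_d)$, choose a non-zero linear form
$l(z_1,\ldots,z_d)$ with rational coefficients such that
$l(\eta_{T_1},\ldots,\eta_{T_d})=0$. Let $\Phi_0$ be the product of
$(z_1\cdots z_d)^2$ and of the $l(\pm z_1,\ldots,\pm z_d)$, over all tuples and
all choices of signs. It is even in each variable. If $\Phi$ is a multiple of
$\Phi_0$, then $r_d(\psi_\Phi)=0$, and so $r_n(\psi_\Phi)=0$ for $n\leq d$ by
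Lemma \ref{l:fact}.

Now take $\fg=\mathfrak{sl}_{d+1}$ with the trace form and the usual simple
roots $\alpha_1,\ldots,\alpha_d$. Choose $h\in\fh$ such that the numbers
$(\alpha_a,h)$ are linearly independent over $\QQ$. The numbers $(\gamma,h)^2$,
$\gamma\in R_+$, are then distinct. For each $a$, choose a polynomial $q_a$
which equals $1$ at $(\alpha_a,h)^2$ and vanishes at the other $(\gamma,h)^2$.
Put $\Phi:=\Phi_0\prod_aq_a(z_a^2)$. The polynomial $\Phi_0$ does not vanish at
$((\alpha_1,h),\ldots,(\alpha_d,h))$. So the value of \eqref{e:s2} at $h$ is a
non-zero multiple of $[K_{\alpha_1},[\ldots,K_{\alpha_d}]]$.

Let $V=(\CC^{d+1})^{\otimes(d+1)}$. Then $V[0]$ is the regular representation
of the symmetric group $S_{d+1}$, and $K_{\alpha_a}=f_ae_a$ acts on it as
$1+\sigma_a$, where $\sigma_a$ is the transposition $(a,a+1)$. The permutation
$\sigma_1\sigma_2\cdots\sigma_d$ has only one reduced expression, so it occurs
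with coefficient $1$ in $[\sigma_1,[\ldots,\sigma_d]]$. Hence
$\rho_V(\psi_\Phi)\neq0$. By Theorem \ref{t:verma}, $\psi_\Phi\notin\fr$.
\end{proof}

\section{Application to iterated Eisenstein integrals}\label{s:eis}

In this section we translate Theorem \ref{t:main} into a statement on the
solutions of \eqref{e:Z}. Give $E_k$ the \emph{weight} $k$. The part
$\fA_{d,w}$ of $\fA$ of length $d$ and weight $w$ is finite-dimensional. Fix a
point $\tau_0$ of the upper half-plane, and let $g=\sum_{d,w}g_{d,w}$, with
$g_{d,w}(\tau)\in\fA_{d,w}$, be the formal solution of
\[
2\pi\mathrm i\,\partial_\tau g=\sum_{k=0,4,6,\ldots}(1-k)G_k(\tau)E_k\,g,
\qquad g(\tau_0)=1 .
\]
The coefficients of $g_{d,w}$ are multiples of $d$-fold iterated integrals of
Eisenstein series. The series $r_n(g)$ is the formal fundamental solution of
\eqref{e:Z}. The image of $g$ in the completion of $U(\fu)$ plays the same role
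for the elliptic associator, apart from the contribution of the central
derivation $\eps_2$ (\cite{En1}; \cite{En2}, Section 5).

For a linear map $F$ defined on $\fA_{d,w}$, let $\mathcal E_{d,w}(F)$ be the
span of the scalar coefficients of the function
$\tau\mapsto F(g_{d,w}(\tau))$. Write $\mathcal E_{d,w}$ for this space when
$F$ is the projection to $U(\fu)$.

\begin{corollary}
For all $n\geq2$ and all $d,w$, one has
$\mathcal E_{d,w}(r_n)\subset\mathcal E_{d,w}$. Equality holds if $n\geq d+1$.
\end{corollary}

\begin{proof}
The space $\mathcal E_{d,w}(F)$ consists of the functions $\nu(g_{d,w})$, where
$\nu$ is a linear form on $\fA_{d,w}$ vanishing on $\ker F$. The kernel of
$r_n$ on $\fA_{d,w}$ contains $\fJ\cap\fA_{d,w}$ by Theorem \ref{t:MS}, and is
equal to it for $n\geq d+1$ by Theorem \ref{t:main}.
\end{proof}

\end{document}
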